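\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\title[Consistent random orderings and twin vertices]
{Consistent random orderings and twin vertices:\\ a short proof of uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 05C60, 60G09}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Prb{\operatorname{\mathbb P}}
\newcommand\cP{\mathcal P}
\newcommand\cE{\mathcal E}
\newcommand\bP{\overline P}
\newcommand\one{\boldsymbol1}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\begin{abstract}
Balister, Bollob\'as and Janson proved that a hereditary graph property in
which every vertex can be split into twins has only one consistent random
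vertex-ordering, provided some member is neither a disjoint union of cliques
nor complete multipartite. We give a short elementary proof, based on a single
second moment inequality.
\end{abstract}
\maketitle

\section{Introduction}

A {\em hereditary property\/} is a class $\cP$ of finite graphs that is closed
under isomorphism and under deleting vertices. An {\em ordering model\/} on
$\cP$ specifies, for each $G\in\cP$, a probability distribution $\Prb_G$ on the
total orderings of $V(G)$. The model is {\em consistent\/} if
\[
 \Prb_H(x_1<\dots<x_k)=\Prb_G\bigl(\phi(x_1)<\dots<\phi(x_k)\bigr)
\]
whenever $G\in\cP$, $\phi$ is an isomorphism from $H$ onto an induced subgraph
of~$G$, and $x_1,\dots,x_k\in V(H)$.

\begin{example}
In the {\em uniform model\/} each ordering of a graph with $k$ vertices has
probability $1/k!$. This model is consistent on every hereditary property.
\end{example}

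A property with no other consistent model is called {\em uniform}. Angel,
Kechris and Lyons~\cite{AKL} introduced consistent orderings in connection with
unique ergodicity, and proved uniformity for several classes, among them the
class of all graphs. Balister, Bollob\'as and Janson~\cite{BBJ} then found a
general sufficient condition. Later work of Jahel and Tsankov~\cite{JT} and of
Braunfeld, Jahel and Marimon~\cite{BJM} treats more general structures, under
hypotheses of a different kind.

To {\em split\/} a vertex $v$ is to replace it by two {\em twins}, which may or
may not be adjacent, each joined to exactly those other vertices that were
joined to~$v$. We call $\cP$ {\em twin-closed\/} if, for every $G\in\cP$ and
$v\in V(G)$, at least one of the two ways of splitting $v$ gives a graph
in~$\cP$. Our purpose is to give a short proof of the main theorem
of~\cite{BBJ}.

\begin{theorem}[{\cite[Theorem 1.3]{BBJ}}]\label{t:main}
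 Let\/ $\cP$ be a twin-closed hereditary property. If some graph in\/ $\cP$ is
 neither a disjoint union of cliques nor a complete multipartite graph, then\/
 $\cP$ is uniform.
\end{theorem}

The only earlier proof that we know is the one in \cite[Sections 3 and 4]{BBJ}.
It uses de Finetti's theorem to describe a consistent ordering of an infinite
blow-up by a family of random distribution functions. It then treats four
configurations by separate arguments, and combines these to classify the
blow-ups that have a non-uniform consistent ordering.

The proof below needs neither the description nor the classification. In
Section~\ref{s:triples} we record the behaviour of a model on triples by two
numbers $\alpha$ and~$\beta$. In Section~\ref{s:blowups} we prove one
inequality, Lemma~\ref{l:key}. In Section~\ref{s:uniform} this inequality first
gives $\alpha\le0$, $\beta\ge0$ and $\alpha=\beta$, and then shows that
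$\alpha=\beta=0$ forces the model to be uniform. No result from the papers
cited is assumed.

We keep two ideas from~\cite{BBJ}: passing to blow-ups, and deducing uniformity
from information about triples. Second moment arguments also occur there,
applied to the limiting distribution functions. The calculation in
Lemma~\ref{l:key} adapts the standard proof that the terms of an infinite
exchangeable sequence are non-negatively correlated, see
\cite[Section~1]{Aldous}. The quantity $\Delta$ in that lemma plays the role of
a squared distance between two distribution functions, written in terms of
probabilities of orderings as in Lehmann's two-sample test~\cite{Lehmann}.

\section{Triples and a non-uniform ordering}\label{s:triples}

Write $P_3$ for the path with three vertices, and $\bP_3$ for its complement,
an edge together with an isolated vertex. In either graph we call the two
vertices of degree one the {\em ends}. A graph is a disjoint union of cliques
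exactly when it has no induced~$P_3$, and is complete multipartite exactly when
it has no induced~$\bP_3$. So the graph in Theorem~\ref{t:main} has induced
copies of both.

From now on we fix a twin-closed hereditary property $\cP$ containing $P_3$
and~$\bP_3$, and a consistent model on~$\cP$. For distinct vertices $x,y,z$ of
a graph in~$\cP$, put
\[
 c(z;x,y):=\Prb(x<z,\ y<z)-\tfrac13 .
\]
Exactly one vertex of a triple comes last, so the three values of $c$ on a
triple add up to zero. By consistency they depend only on the graph induced on
the triple, and are invariant under its automorphisms. Hence there are real
numbers $\alpha$ and $\beta$ such that
\begin{equation}\label{e:c}
 c(z;x,y)=
 \begin{cases}
  0&\text{if $\{x,y,z\}$ is a clique or an independent set,}\\
  -\alpha&\text{if it induces $P_3$ with $z$ as an end,}\\
  2\alpha&\text{if it induces $P_3$ with $x,y$ as the ends,}\\
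  -\beta&\text{if it induces $\bP_3$ with $z$ as an end,}\\
  2\beta&\text{if it induces $\bP_3$ with $x,y$ as the ends.}
 \end{cases}
\end{equation}

\begin{example}[{cf.\ \cite[Example 2.1]{BBJ}}]
The disjoint unions of cliques and the complete multipartite graphs together
form a twin-closed hereditary property. Choose uniformly among the orderings in
which every component (in the first case) or every part (in the second) is an
interval. The two rules agree on complete and edgeless graphs, and define a
consistent model with $\alpha=\beta=\frac1{12}$.
\end{example}

Thus it matters that $P_3$ and $\bP_3$ occur in the same graph. We shall use
this through the following observation.

\begin{lemma}\label{l:end}
 If\/ $G$ has induced copies of both\/ $P_3$ and\/~$\bP_3$, then some vertex
 is an end of an induced\/ $P_3$ and also an end of an induced\/~$\bP_3$.
\end{lemma}
\begin{proof}
The statement is unchanged by complementation, and a graph and its complement
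cannot both be disconnected, so we may assume that $G$ is connected. Let $u$ be
an end of an induced~$\bP_3$. As $u$ has a non-neighbour, some vertex is at
distance exactly two from~$u$. Hence $u$ is an end of an induced~$P_3$.
\end{proof}

\section{Blow-ups and a second moment inequality}\label{s:blowups}

A {\em blow-up\/} of a finite graph $G$ is obtained by replacing each vertex by
a countably infinite clique or independent set, called its {\em class}. Two
classes are completely joined if the corresponding vertices of $G$ are
adjacent, and have no edges between them otherwise. A {\em $\cP$-blow-up\/} is
a blow-up all of whose finite induced subgraphs lie in~$\cP$. The next lemma is
the first step in the proof of \cite[Theorem 1.3]{BBJ}, where it is deduced
from Ramsey's theorem.

\begin{lemma}\label{l:blowup}
 Every\/ $G\in\cP$ has a\/ $\cP$-blow-up.
\end{lemma}
\begin{proof}
Fix $n\ge2$ and $v\in V(G)$. Staying within~$\cP$, split $v$ and call one of
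the twins~$v_1$, split the other and call one of the new twins~$v_2$, and
continue until $v$ has been replaced by $v_1,\dots,v_{2n}$. Each $v_i$ is
adjacent to all or to none of the $v_j$ with $j>i$. One of these alternatives
holds for at least $n$ indices, so some $n$ of the $v_i$ form a clique or an
independent set. Delete the other~$v_i$. Doing this for each vertex of $G$ in
turn, we obtain a graph in $\cP$ in which every vertex of $G$ has become a
clique or an independent set of size~$n$. Of the $2^{|V(G)|}$ possible patterns
of cliques and independent sets, one occurs for arbitrarily large~$n$, and this
pattern defines a $\cP$-blow-up.
\end{proof}

Consider a $\cP$-blow-up. An event determined by the ordering of finitely many
of its vertices has a well-defined probability: by consistency, we may compute
it in any finite induced subgraph containing those vertices. We shall use only
such events. Their probabilities are unchanged when vertices are permuted
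within classes, and we refer to this fact as {\em symmetry}.

For distinct classes $A,B$ and any vertex $z$, possibly in $A$ or~$B$, define
\[
 \Delta_z(A,B):=c(z;a,a')+c(z;b,b')-2c(z;a,b),
\]
where $a,a'\in A\setminus\{z\}$ and $b,b'\in B\setminus\{z\}$ are distinct. By
symmetry, the choice of these four vertices does not matter.

\begin{lemma}\label{l:key}
 Let\/ $A,B$ be distinct classes of a\/ $\cP$-blow-up, and let\/ $\cE$ be an
 event determined by the ordering of a finite set\/ $S$ of vertices. Then for
 all\/ $z\in S$, $a\in A\setminus S$ and\/ $b\in B\setminus S$,
 \begin{equation}\label{e:key}
  \bigl(\Prb(\cE,\ a<z)-\Prb(\cE,\ b<z)\bigr)^2\le\Delta_z(A,B).
 \end{equation}
 In particular, $\Delta_z(A,B)\ge0$ for every vertex\/~$z$.
\end{lemma}
\begin{proof}
Let $\delta:=\Prb(\cE,\ a<z)-\Prb(\cE,\ b<z)$. Choose distinct vertices
$a_1,\dots,a_n\in A\setminus S$ and $b_1,\dots,b_n\in B\setminus S$, and put
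\[
 Y_i:=\one\{a_i<z\}-\one\{b_i<z\}.
\]
Then $Y_i^2\le1$, and $\E(\one_\cE Y_i)=\delta$ by symmetry. For $i\ne j$,
expanding the product gives
\[
 \E(Y_iY_j)=c(z;a_i,a_j)+c(z;b_i,b_j)-c(z;a_i,b_j)-c(z;a_j,b_i)=\Delta_z(A,B),
\]
as the four terms $\frac13$ cancel. By the Cauchy--Schwarz inequality,
\[
 n^2\delta^2=\biggl(\E\Bigl[\one_\cE\sum_{i=1}^nY_i\Bigr]\biggr)^2
 \le\E\biggl[\Bigl(\sum_{i=1}^nY_i\Bigr)^2\biggr]
 \le n+n(n-1)\Delta_z(A,B).
\]
Divide by $n^2$ and let $n\to\infty$.
\end{proof}

\section{Uniformity of blow-ups}\label{s:uniform}

We apply Lemma~\ref{l:key} first to triples, and then to sets of any size.

\begin{lemma}\label{l:zero}
 Suppose that a\/ $\cP$-blow-up has three classes\/ $U,V,W$ such that\/ $U$ is
 a clique, $W$ is joined to both\/ $U$ and\/~$V$, and\/ $U$ is not joined
 to\/~$V$. Then\/ $\alpha=\beta=0$.
\end{lemma}
\begin{proof}
Pick distinct vertices $u,u'\in U$, $v\in V$ and $w\in W$. We read off three
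values of $\Delta$ from~\eqref{e:c}. Where the table has two entries, the first
applies if $B$ is a clique and the second if $B$ is independent.
\[
 \renewcommand\arraystretch{1.25}
 \begin{array}{ccc|ccc|c}
  z&A&B&c(z;a,a')&c(z;b,b')&c(z;a,b)&\Delta_z(A,B)\\ \hline
  w&U&V&0&0\text{ or }2\alpha&2\alpha&-4\alpha\text{ or }{-2\alpha}\\
  u&U&V&0&2\beta\text{ or }0&-\beta&4\beta\text{ or }2\beta\\
  u&U&W&0&0\text{ or }2\alpha&0&0\text{ or }2\alpha
 \end{array}
\]
Since $\Delta$ is non-negative, the first row gives $\alpha\le0$ and the second
gives $\beta\ge0$. The third row now shows that $\Delta_u(U,W)\le0$. So
\eqref{e:key}, with $S=\{u,v\}$ and $\cE=\{v<u\}$, yields
\[
 \Prb(v<u,\ u'<u)=\Prb(v<u,\ w<u).
\]
By \eqref{e:c}, the left side is $\frac13-\beta$ and the right side is
$\frac13-\alpha$. Thus $0\le\beta=\alpha\le0$.
\end{proof}

The next statement corresponds to \cite[Lemma 4.15]{BBJ}. Here we prove it by
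exchanging one vertex at a time.

\begin{lemma}\label{l:uniform}
 If\/ $\alpha=\beta=0$, then\/ $\Prb(x_1<\dots<x_k)=1/k!$ for any distinct
 vertices\/ $x_1,\dots,x_k$ of any\/ $\cP$-blow-up.
\end{lemma}
\begin{proof}
We may assume that $k\ge2$. By \eqref{e:c}, $c$ vanishes identically, and hence
so does~$\Delta$. Take distinct vertices $y_1,\dots,y_{k-1}$ and let
$\cE=\{y_1<\dots<y_{k-1}\}$. For any other vertex~$x$, put
\[
 p_0:=0,\qquad p_j:=\Prb(\cE,\ x<y_j)\quad(1\le j\le k-1),\qquad
 p_k:=\Prb(\cE).
\]
These numbers do not depend on~$x$: for two choices of $x$ in the same class
this is symmetry, and for two choices in different classes it is
Lemma~\ref{l:key}. Therefore, for $1\le j\le k$,
\[
 \Prb(y_1<\dots<y_{j-1}<x<y_j<\dots<y_{k-1})=p_j-p_{j-1}
\]
does not depend on $x$ either.

In other words, $\Prb(x_1<\dots<x_k)$ is unchanged when any one $x_j$ is
replaced by a vertex not already in the list. After $k$ such replacements we
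can have all $k$ vertices in a single class, and there the probability is
$1/k!$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a consistent model on~$\cP$, and let $G\in\cP$ have induced copies of both
$P_3$ and~$\bP_3$. Take a vertex $u$ of $G$ as in Lemma~\ref{l:end}, and a
$\cP$-blow-up of $G$ as in Lemma~\ref{l:blowup}.

Replacing every graph by its complement, with the same random ordering of its
vertices, preserves the hypotheses on~$\cP$, the consistency of the model, the
defining property of~$u$, and the conclusion. We may therefore assume that the
class of $u$ is a clique. As $u$ is an end of an induced path $uwv$,
Lemma~\ref{l:zero} applies to the classes of $u$, $v$ and~$w$, and gives
$\alpha=\beta=0$.

Now let $H$ be any graph in~$\cP$. By Lemma~\ref{l:blowup}, $H$ is isomorphic
to an induced subgraph of a $\cP$-blow-up, so $\Prb_H$ is uniform by
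Lemma~\ref{l:uniform}.
\end{proof}

\begin{remark}
The classification of blow-ups in \cite[Theorem 4.14]{BBJ} now becomes a
consequence of Theorem~\ref{t:main}. Indeed, the finite induced subgraphs of a
blow-up form a twin-closed hereditary property, so this property is uniform
unless the blow-up is a disjoint union of cliques or is complete multipartite.
\end{remark}

\end{document}
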